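# Five directions are enough: oblique sound destabilizes macrophase separation in the active clock model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional $q$-state active clock model (ACM) in its hydrodynamic limit, with no moment closure and no adjustable coefficient. Near the high-density end of the flocking line, we construct the phase-separated band and obtain the binodals and the stability limit of the polar liquid in closed form, for every $q\ge4$ and every Péclet number. For $q=4$ both coexisting phases are linearly stable. For every $q\ge5$ the coexisting liquid amplifies oblique sound waves, although its direction is pinned, and no interface moving at a finite speed joins a stable gas to a stable liquid. Hence a finite anisotropy does not always restore macrophase separation, contrary to the prevailing picture. For $q\ge7$ the stability limit agrees to leading order with that of the active XY model (AXYM).

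---

Self-propelled particles that align with their neighbors can order into a moving flock. In the Vicsek model (VM) [1], as in the active Ising model (AIM) [2], order sets in through a liquid-gas transition, but the coexistence regions differ. The AIM forms one macroscopic liquid domain. The VM forms many bands of finite width, which has been attributed to giant density fluctuations [3].

The ACM interpolates between these models. Chatterjee, Mangeat and Rieger [4] simulated it and found macrophase separation for small $q$ and microphase separation for large $q$. Their continuum equations could not distinguish the two. Solon, Chaté, Toner and Tailleur [5] showed that any finite $q$ pins the direction of order. From simulations and scaling arguments they concluded that every finite $q$ gives macrophase separation in a large enough system. A discretized VM was later simulated in Ref. [6].

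For isotropic flocks, simulations have revealed crossing bands [7] and, recently, wide bands that break up in large systems [8]. Oblique instabilities of the isotropic liquid are also known. Jentsch and Lee [9] derived their long-wavelength criteria and suggested a link to crossing bands (see also Ref. [10]). These works do not decide whether pinning protects the liquid of a clock model at coexistence.

This leaves three questions. 1) Is there a sharp value of $q$ separating the two behaviors? 2) Does pinning imply macrophase separation? 3) Are giant fluctuations needed to destabilize a macroscopic domain? In this letter we answer them analytically, in the hydrodynamic limit and near the critical temperature. The boundary lies between $q=4$ and $q=5$, and the other two answers are negative. We first give the model and its hydrodynamic equation, then the binodals, the stability of the liquid and the consequences for bands. The derivations are in the Supplementary Material (SM).

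**Model.** – We use the dynamics of Ref. [4]. Each particle carries an angle $\theta\in\{2\pi k/q\}$ with unit vector $\mathbf e_\theta$. We take $q\ge4$, and $q=\infty$ denotes the AXYM. A particle makes unit hops at rate $\overline D$, along $\mathbf e_\theta$ with probability $\overline\varepsilon$ and in a random clock direction otherwise. If $N$ other particles lie within unit distance, it flips to each $\theta'\neq\theta$ at the rate

$$
W_{\rm flip}=\frac{\gamma}{q-1}\exp\Big[\frac{b}{N+1}\sum_{j=1}^N\mathbf e_{\theta_j}\cdot(\mathbf e_{\theta'}-\mathbf e_\theta)\Big],\tag{1}
$$

where $b=\beta J$ is the reduced inverse temperature.

**Hydrodynamic description.** – Set $\gamma_0=q\gamma/(q-1)$ and $v=\overline D\overline\varepsilon$, and measure time in units of $1/\gamma_0$ and length in units of $v/\gamma_0$. We let $\overline\varepsilon\to0$ at fixed inverse squared Péclet number $d=\overline D\gamma_0/(4v^2)>0$. A particle then hops many times between flips, so its neighbors are Poisson distributed. This is the local-equilibrium construction that gives the exact hydrodynamics of the AIM [11].

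Let $\langle\cdot\rangle$ be the uniform average over directions. Normalize the one-particle density $n(\mathbf x,\theta,t)$ so that $M=\langle n\rangle=\pi\rho$ is the mean number of neighbors. Averaging Eq. (1) over the Poisson law gives

$$
\partial_tn=d\nabla^2n-\mathbf e_\theta\cdot\nabla n+\big\langle n(\theta')\overline W(\theta',\theta)-n(\theta)\overline W(\theta,\theta')\big\rangle_{\theta'},\tag{2}
$$

$$
\overline W(\theta,\theta')=e^{-M}\sum_{N\ge0}\frac1{N!}\Big\langle n(\theta'')\,e^{\,b\,\mathbf e_{\theta''}\cdot(\mathbf e_{\theta'}-\mathbf e_\theta)/(N+1)}\Big\rangle_{\theta''}^{N}.\tag{3}
$$

All our results concern Eq. (2). We do not prove convergence of the particle system to it.

We consider $b\to1^+$ at fixed $q$ and $d$, and write $\simeq$ when the ratio of two quantities tends to one. The gas is unstable above a density $M_*\simeq1/(b-1)$. For $M>M_*$ there is a liquid pointing along a clock direction, which we take as the $x$ axis. Its polarization $p=|\langle\mathbf e_\theta n\rangle|/M$ and its longitudinal and transverse relaxation rates obey (SM I)

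$$
\kappa p^2\simeq\frac1{M_*}-\frac1M,\qquad\lambda_\parallel\simeq2\kappa p^2,\qquad\lambda_\perp\simeq\frac{q\,p^{q-2}}{(q-1)!}.\tag{4}
$$

Here $\kappa=1/3$ for $q=4$ and $\kappa=1/2$ for $q\ge5$. The rate $\lambda_\perp$ is the pinning identified in Ref. [5], and it vanishes for the AXYM.

**Phase diagram and coexistence region.** – A macroscopic band needs two fronts with the same speed, one leading from the gas to the liquid and one leading back.

(A) *For every $q\ge4$ and $b$ close enough to 1, Eq. (2) has such a pair of fronts, with speed $c\simeq1/\sqrt2$. The gas and liquid binodals and the liquid polarization satisfy*

$$
M_*-M_g\simeq\frac4{9\kappa},\qquad M_l-M_*\simeq\frac8{9\kappa},\qquad M_l\,p_l\simeq\frac{2\sqrt2}{3\kappa}.\tag{5}
$$

To prove this (SM II), we reduce Eq. (2) to a perturbation of the front equation solved in Ref. [12]. Phase-separated profiles thus exist for all $q$. The difference between small and large $q$ lies in their stability.

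**Stability of the polar liquid.** – Consider a sound wave whose wavevector $\mathbf k$ makes an angle of cosine $C$ with the polarization. Since denser regions order more strongly, a density perturbation drives the magnetization at a rate $\alpha\simeq p(\lambda_\parallel+1/M)$. For $\alpha+\lambda_\parallel\ll k\ll(\alpha+\lambda_\parallel)^{1/2}$, the growth rate is, to leading order,

$$
\operatorname{Re}\sigma=\tfrac12\big[\sqrt2\,\alpha C-\lambda_\parallel C^2-\lambda_\perp(1-C^2)\big].\tag{6}
$$

At the binodal, Eq. (5) gives $\sqrt2\alpha\simeq\frac34\lambda_\parallel$. Longitudinal waves ($C=1$) are then damped, so a one-dimensional analysis finds a stable liquid. For $q=4$ we have $\lambda_\perp\simeq\lambda_\parallel$, and all directions are damped. For $q\ge5$ we have $\lambda_\perp\ll\lambda_\parallel$. The gain, linear in $C$, then beats the quadratic loss for $0<C<3/4$. The fastest wave has $C=3/8$ and $\operatorname{Re}\sigma\simeq1/(4M_*^2)$.

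Our main result locates the end of the instability, taking all wavevectors into account (SM III).

(B) *Define*

$$
a_4(p)=\frac{\sqrt2}{3}\,p,\qquad a_q(p)=\Big(\sqrt{1+8d}-\frac12\Big)p^2+\sqrt{\frac{2q}{(q-1)!}}\;p^{q/2-1}\quad(q\ge5),\tag{7}
$$

*where the last term is absent for the AXYM. Fix $\eta\in(0,1)$. For $b$ close enough to 1, the liquid is linearly unstable if $1/M>(1+\eta)a_q(p)$. All its modes with $\mathbf k\ne0$ decay if $1/M<(1-\eta)a_q(p)$.*

Combining Eqs. (4) and (7) gives the stability limit $M_s$ in Table I.

| $q$ | $M_*-M_g$ | $M_l-M_*$ | $M_s-M_*$ |
|---|---|---|---|
| $4$ | $4/3$ | $8/3$ | $3/2$ |
| $5$ | $8/9$ | $16/9$ | $\frac12(12/5)^{2/3}M_*^{2/3}$ |
| $6$ | $8/9$ | $16/9$ | $M_*/\big(2\sqrt{1+8d}-1+\sqrt{2/5}\big)$ |
| $7,\dots,\infty$ | $8/9$ | $16/9$ | $M_*/\big(2\sqrt{1+8d}-1\big)$ |

*Table I. Binodals and stability limit of the liquid, to leading order as $b\to1^+$.*

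Only $q=4$ has the usual ordering $M_s<M_l$. For $q\ge5$, the range of densities with no stable homogeneous state is far wider than the gap between the binodals. Pinning sets this range for $q=5$, changes its prefactor for $q=6$, and drops out for $q\ge7$.

**Absence of macrophase separation.** – One might hope that some other front reaches a stable liquid. Mass conservation rules this out for any front of finite speed, whatever its internal structure.

(C) *Let $q\ge5$. If an interface moving with normal speed $c$ joins a linearly stable gas to a linearly stable liquid of density above $M_*$, then $c=O(M_*^{-1/3})$ for $q=5$ and $c=O(M_*^{-1/2})$ for $q\ge6$.*

Let $M'$ and $M$ be the densities of the gas and the liquid. The mass flux across the interface gives $|c|(M-M')\le Mp$, and stability of the gas requires $M'\le M_*$. By Eq. (4),

$$
|c|\le\frac{p}{1-M_*/M}\simeq\frac1{\kappa M_*p}.\tag{8}
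$$

By (B) and Eq. (4), stability of the liquid requires $1/M_*=O(p^{3/2})$ for $q=5$ and $1/M_*=O(p^2)$ for $q\ge6$. Inserting these bounds in Eq. (8) proves (C).

In a periodic box, the amplified waves also cross the gas, where they are damped. The band itself nevertheless has a growing eigenmode once the liquid fraction is large enough (SM IV).

(D) *Let $q\ge5$ and $0<\phi<1$. For large $\ell$ and $b$ close enough to 1, Eq. (2) has a traveling band of liquid fraction $\phi$ in a periodic box with $L_x\simeq\ell M_*$ and $L_y=3L_x/\sqrt{55}$. This band has an eigenvalue $\sigma$ with*

$$
\lim_{\ell\to\infty}\ \lim_{b\to1^+}M_*^2\operatorname{Re}\sigma=\frac{25\phi-16}{36}.\tag{9}
$$

*It is therefore unstable for $\phi>16/25$.*

The aspect ratio is chosen so that a wave with $C=3/8$ fits in the box.

**Conclusion.** – In the hydrodynamic limit and near the critical temperature, a macroscopic band with two stable bulk phases exists for $q=4$ and cannot travel at a finite speed for any $q\ge5$. In this regime, the distinction between small and large $q$ observed in Ref. [4] is sharp and survives in an infinite system. It needs no giant fluctuations, since Eq. (2) is deterministic. The same dichotomy holds for the flipping rule of Ref. [5] (SM V). The pinning found there is confirmed, but it does not in general imply macrophase separation.

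We take $\overline\varepsilon\to0$ before $b\to1$. The simulations of Refs. [4,5,8] lie outside this regime, and Table I should not be compared with them quantitatively. We have not determined which pattern replaces the band, and (C) does not exclude stationary lanes or very slow interfaces. For $q=4$ we have shown linear stability of the bulk phases only, which leaves open the stability of the interfaces and metastability to droplets [13].

---

# Supplementary Material

We write $n=f/a$, where $1/a$ is a reference density, and set $\varrho=\langle f\rangle$, $\mathbf m=\langle\mathbf e f\rangle$ and $\mathbf p=\mathbf m/\varrho$. Then $M=\varrho/a$, and the flipping term is $\mathcal C[f]/a$. Functions of $\theta$ are measured in $L^2$, and $\Pi$ is the orthogonal projector on $\{1,\cos\theta,\sin\theta\}$. Vectors are identified with complex numbers when convenient.

We use the center manifold theorem [14] in the following form. Suppose that a smooth vector field has a bounded linearization whose spectrum on the imaginary axis consists of isolated eigenvalues of finite multiplicity. Then all small bounded solutions lie on a finite-dimensional invariant manifold. This manifold inherits the symmetries and is smooth to any fixed order, also in the parameters.

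## I. Flipping term and homogeneous states

### A. Expansion of the rates

Let $\boldsymbol\Delta=\mathbf e_{\theta'}-\mathbf e_\theta$. Equation (3) is the Poisson mean of $\Phi(1/(N+1))$, where

$$\Phi(z)=\big\langle(f/\varrho)\,e^{bz\,\mathbf e\cdot\boldsymbol\Delta}\big\rangle^{1/z-1}$$

is smooth for $0\le z\le1$ and $f$ near 1. Expand $\Phi(1/(N+1))$ in the terms $1/[(N+1)\cdots(N+j)]$ with $j<J$, leaving a remainder $O(N^{-J})$. The $j$th term has mean $M^{-j}$ up to an exponentially small correction. The mean of the remainder is $O(M^{-J})$. So are its $M$-derivatives, which are means of finite differences. As $J$ is arbitrary, $\overline W$ is smooth in $1/M$ up to $1/M=0$, and

$$
\overline W=e^{b\mathbf p\cdot\boldsymbol\Delta}\Big[1+\frac1M\Big(\frac{b^2}2\operatorname{Var}(\mathbf e\cdot\boldsymbol\Delta)-b\,\mathbf p\cdot\boldsymbol\Delta\Big)+O(M^{-2})\Big].\tag{S1}
$$

The variance is taken with respect to $f/\varrho$.

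At $a=0$ and $b=1$ we have $\mathcal C=e^{\mathbf p\cdot\mathbf e}\langle fe^{-\mathbf p\cdot\mathbf e}\rangle-fe^{-\mathbf p\cdot\mathbf e}\langle e^{\mathbf p\cdot\mathbf e}\rangle$. Writing $f=1+u+2\mathbf m\cdot\mathbf e+g$ with $\Pi g=0$ gives

$$
\mathcal C=-g+g\,\mathbf m\cdot\mathbf e+\operatorname{Re}(m^2e^{-2i\theta})+\text{cubic terms}.\tag{S2}
$$

The linearization at this reference point is $-(1-\Pi)$.

### B. Gas and liquid

By the clock symmetry, the homogeneous dynamics on the center manifold has the form $\dot p=Pp+R\,\overline p^{\,q-1}$. Here $P$ and $R$ are real functions of $|p|^2$, $\operatorname{Re}p^q$, $b$ and $1/M$, and $R=0$ for the AXYM.

The variance in Eq. (S1) is symmetric in $\theta$ and $\theta'$, so it does not shift the threshold at first order. The linear growth rate of $p$ in the gas is therefore

$$
\mu=b-1-1/M+O\big((b-1)^2+M^{-2}\big).\tag{S3}
$$

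Its zero defines $M_*$. In the gas, the linearized flipping term is diagonal in angular harmonics, with real eigenvalues $0$, $\mu$ and values near $-1$. Transport is anti-Hermitian. The gas is thus stable for $\mu<0$ and unstable for $\mu>0$.

At $1/M=0$, detailed balance gives the stationary states $f\propto e^{2b\mathbf p\cdot\mathbf e}$. Their self-consistency condition expands as

$$0=(b-1)p-\tfrac12|p|^2p+\overline p^{\,q-1}/(q-1)!+\cdots.$$

This equation and $\dot p=0$ have the same solutions and the same coefficient of $(b-1)p$. Comparing the solutions along a clock direction and along a bisector gives $P=\mu-|p|^2/2+\cdots$ and $R=1/(q-1)!+\cdots$.

For finite $q$, the small ordered states therefore lie on clock directions or on bisectors, and the latter are unstable to rotation. Take the liquid along $x$ with $\varrho=1$, so that $a=1/M$. A homogeneous perturbation $(u,\mathbf j)$ of $(\varrho,\mathbf m)$ obeys

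$$
\dot j_x=\alpha u-\lambda_\parallel j_x,\qquad\dot j_y=-\lambda_\perp j_y,\qquad\alpha\simeq p(\lambda_\parallel+a),\tag{S4}
$$

with the rates of Eq. (4). For $q=4$ the anisotropy is cubic, so $\kappa=\frac12-\frac16$.

There are no other ordered states at large $M$ and $b$ near 1. By compactness it suffices to check this at $1/M=0$, $b=1$. An ordered state would require $Z'(K)=KZ/2$, where $K=2|p|\in(0,2]$ and $Z=\langle e^{K\cos(\theta-\theta_0)}\rangle$. In terms of the Bessel functions $I_n(K)$,

$$Z'-\frac K2Z=-\frac K2I_2+\sum_{j\ge1}\cos(jq\theta_0)\,\big(I_{jq-1}+I_{jq+1}-KI_{jq}\big).$$

Since $I_n\le KI_{n-1}/(2n)$, the sum is at most $\sum_{n\ge3}I_n\le2KI_2/9$. The right-hand side is therefore negative.

## II. Traveling fronts

A profile $f(x-ct,\theta)$ that is even in $\theta$ obeys

$$
df''+(c-\cos\theta)f'+\mathcal C[f]=0.\tag{S5}
$$

Let $\chi=\langle\cos^22\theta\rangle$, which is 1 for $q=4$ and $1/2$ for $q\ge5$, and let $\nu=2d+\chi/2$.

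Linearize at the reference point, with $f-1\propto e^{zx}$. For $z=ik\neq0$, the operator has Hermitian part at most $-dk^2$ and is invertible. Near $z=0$, eliminating $g$ leaves the determinant $z^2[c^2-\frac12+c\nu z+O(z^2)]$. At $c=c_0=1/\sqrt2$ the center manifold is thus three-dimensional.

The angular average of Eq. (S5) integrates once. Taking the gas as the reference density gives $du'+cu=m$. This leaves a planar system for $(m,m')$.

Count $u$, $m$, $a$, $b-1$, $c-c_0$ and $\partial_x$ as first order, and $\mu=\mu(b,a)$ as second order. The projection of Eq. (S5) by $1-\Pi$, together with Eq. (S2), gives $g=(m^2-m')\cos2\theta$ up to third order. Projecting on $\cos\theta$ and using Sec. I, we get

$$(d+\tfrac\chi2)m''+cm'-\tfrac12u'-\tfrac{3\chi}2mm'+(\mu+au-\kappa m^2)m=0$$

up to fourth order. Now insert $u=m/c-dm'/c^2+\cdots$ and set $m=aA(X)$, $X=ax$, $\mu=a^2\hat\mu$ and $c=c_0+a\hat c$. The result is

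$$
\nu A''+\big(2\hat c-\tfrac{3\chi}2A\big)A'+(\hat\mu+\sqrt2A-\kappa A^2)A=O(a),\tag{S6}
$$

with a smooth remainder.

Set $a=0$, and let $0<A_s<A_l$ be the roots of $\hat\mu+\sqrt2A-\kappa A^2$. The states $0$ and $A_l$ are saddles. As in Ref. [12], they are connected by solutions of $A'=hA(A_l-A)$, provided that

$$2\nu h^2+\tfrac{3\chi}2h=\kappa,\qquad2\hat c=\tfrac{3\chi}2A_s+\nu h(2A_s-A_l).$$

The two roots $h_\pm$ have opposite signs and give the two fronts. Their speeds agree exactly when $A_l=2A_s$, that is,

$$
A_l=\frac{2\sqrt2}{3\kappa},\qquad\hat\mu=-\frac4{9\kappa}.\tag{S7}
$$

For each front, the derivative of the splitting distance with respect to $\hat c$ is proportional to the Melnikov integral

$$\int A'^2\exp\Big[\nu^{-1}\!\int^X\big(2\hat c-\tfrac{3\chi}2A\big)\Big]dX>0 .$$

The difference of the two speeds has a simple zero in $\hat\mu$. By the implicit function theorem, the pair of fronts persists for small $a>0$. The corresponding values $b=1+a+O(a^2)$ cover an interval above 1. Finally, $M_*-M_g\simeq-\hat\mu$ and $M_l-M_g\simeq\sqrt2A_l$, which proves (A).

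## III. Linear stability of the liquid

It suffices to prove (B) along sequences with $b\to1$, and we pass to subsequences freely. We write $a=1/M$, $\lambda=\lambda_\parallel$ and

$$V=\alpha/\lambda\simeq p+a/(2\kappa p).$$

### A. Reduction to three modes

The growth rates are $\sigma=s-dk^2$, where $s$ lies in the spectrum of $D\mathcal C-i\mathbf k\cdot\mathbf e$. Since $D\mathcal C=-(1-\Pi)+o(1)$ in norm, $\operatorname{Re}\sigma\ge0$ implies $k\to0$.

For small $k$, three eigenvalues lie near zero and the rest of the spectrum has $\operatorname{Re}s<-1/2$. The invariant subspace of these three is a smooth graph over the range of $\Pi$ [15]. We thus obtain an exact $3\times3$ matrix acting on $(u,j_x,j_y)$. At $\mathbf k=0$ it is given by Eq. (S4). Its terms of first order in $\mathbf k$ are imaginary, and it respects the reflection $y\to-y$.

For $q\ge5$, Eq. (S2) gives the second harmonic on this subspace to leading order:

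$$g_2=\langle e^{2i\theta}g\rangle=pj-\tfrac i2(k_x+ik_y)j,\qquad j=j_x+ij_y.$$

It enters the equation for $j$ through the stress $-\frac i2(k_x-ik_y)g_2$ and through the flipping term $pg_2/2$. Hence

$$
\begin{aligned}
su&=-i\mathbf k\cdot\mathbf j,\\
sj_x&=\alpha u-\lambda j_x-\tfrac i2k_xu-\tfrac{ip}4(3k_xj_x+k_yj_y)-\tfrac14k^2j_x,\\
sj_y&=-\lambda_\perp j_y-\tfrac i2k_yu-\tfrac{ip}4(3k_xj_y-k_yj_x)-\tfrac14k^2j_y.
\end{aligned}\tag{S8}
$$

The first line is exact. In the others, the coefficients of $ik_x$ and $ik_y$ have real corrections $O(p^2+a)$, and the remaining error is $o(k^2)$. For $q=4$ only the $O(pk)$ terms and the viscous terms change, and the latter remain dissipative.

If $k\gg\alpha+\lambda$, the dominant part of the matrix is $-ik$ times a real matrix. That matrix has simple real eigenvalues tending to $0$ and $\pm c_0$. The limiting sound mode has right eigenvector $(1,c_0\hat{\mathbf k})$ and left eigenvector $\frac12(1,\hat{\mathbf k}/c_0)$. First-order perturbation theory gives Eq. (6), up to a damping of order $k^2$ and an error $o(\alpha+\lambda+k^2)$. For the shear mode it gives $-\lambda(1-C^2)-\lambda_\perp C^2$, with corrections of the same kind.

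### B. The case $q=4$

Here $\lambda_\perp\simeq\lambda$, and the threshold in (B) is $V=c_0$. If $\liminf V>c_0$, Eq. (6) with $C=1$ gives instability. If $\limsup V<c_0$, there are three cases.

1. If $k/\lambda\to\infty$, the rates just computed are all negative.

2. If $k/\lambda$ has a finite nonzero limit, the matrix divided by $\lambda$ converges. To leading order, the characteristic polynomial is $(s+\lambda)(s^2+\lambda s+c_0^2k^2+i\alpha k_x)$. Its roots have negative real parts because $|\alpha k_x|<\lambda c_0k$.

3. If $k/\lambda\to0$, two eigenvalues are close to $-\lambda$. The third is imaginary at first order in $k$. At second order, $\operatorname{Re}s=-[c_0^2-V^2C^2+o(1)]k^2/\lambda<0$.

This proves (B) for $q=4$.

### C. The case $q\ge5$

Now $\lambda_\perp=o(\lambda)$. If $V$ stays away from zero, Eq. (6) with $C=\min(1,V/\sqrt2)$ gives instability. The stability hypothesis in (B) forces $V\to0$. We therefore assume $V\to0$ from now on, and set $Y=V-p/2$, so that $pY\simeq a+p^2/2$.

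**Energy identity.** Let $w=j_x-Vu$ and $U=c_0u$, and write $j$ for $j_y$. Rescale $U$ and $w$ by real factors $1+o(1)$ so that the first row and column are symmetric. Equation (S8) becomes

$$
\begin{aligned}
(s+iVk_x)U&=-i\omega_yj-i\omega_xw,\\
(s+\lambda_\perp+\tfrac14k^2+it_{22}k_x)j&=-i\omega_yU-it_{23}k_yw+o(k^2),\\
(s+\lambda+\tfrac14k^2+it_{33}k_x)w&=-i\omega_xU-it_{32}k_yj+o(k^2).
\end{aligned}\tag{S9}
$$

Here $\omega_{x,y}=c_0k_{x,y}(1+o(1))$ are real, and the $t_{mn}$ are real and $O(V)$. In particular $t_{23}=-p/4+o(V)$ and $t_{32}=p/4-V+o(V)$, so $t_{23}-t_{32}\simeq Y$. For a normalized eigenvector it follows that

$$
\operatorname{Re}\sigma+dk^2+(\lambda_\perp+\tfrac14k^2)|j|^2+(\lambda+\tfrac14k^2)|w|^2=(t_{23}-t_{32})\,k_y\operatorname{Im}(\bar jw)+o(k^2).\tag{S10}
$$

**Nearly transverse sound.** Suppose that $k_y>0$, $\tau=\omega_x/\omega_y\to0$, $\lambda_\perp=o(k)$, $s\simeq-ic_0k$, $w\to0$ and $|j|^2\to1/2$. Subtract $\tau$ times the second line of Eq. (S9) from the third. With $\zeta=\operatorname{Re}s+k^2/4=o(k)$, this gives

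$$\frac wj=\frac{\tau(\zeta+\lambda_\perp)-i\xi}{\lambda+\zeta-i\omega}+o(k),$$

where $\omega\simeq c_0k$ and $\xi=\tau\omega+t_{32}k_y+o(Vk)$ are real. Let $Z=(\lambda+\zeta)^2+\omega^2\simeq\lambda^2+k^2/2$. Using $\tau\omega=\xi+O(Vk)$, we find

$$\operatorname{Im}\frac wj=\frac{-\xi(\lambda-\lambda_\perp)+O\big(Vk(|\zeta|+\lambda_\perp)\big)}{Z}+o(k),$$

$$\lambda\Big|\frac wj\Big|^2=(1+o(1))\frac{\lambda\xi^2}{Z}+o(|\zeta|+\lambda_\perp+k^2).$$

Substitution in Eq. (S10) yields

$$
\operatorname{Re}\sigma=\frac\lambda2\,\frac{-Yk\xi-\xi^2}{\lambda^2+k^2/2}-\Big(d+\frac18\Big)k^2-\frac{\lambda_\perp}2,\tag{S11}
$$

where each term holds up to a factor $1+o(1)$.

The maximum over $\xi$ is at $\xi=-Yk/2$, which is reached for $\tau\simeq V/\sqrt2$. Put $\Omega^2=k^2/(2\lambda^2)$ and $G=\lambda Y^2/4$, and recall that $\nu=2d+\frac14$. The maximum equals

$$\frac{G\,\Omega^2}{1+\Omega^2}-\nu\lambda^2\Omega^2-\frac{\lambda_\perp}2 .$$

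It is positive for some $\Omega$ exactly when $\sqrt G>\lambda\sqrt\nu+\sqrt{\lambda_\perp/2}$. To leading order this reads

$$a+\tfrac12p^2>p^2\sqrt{1+8d}+\sqrt{2\lambda_\perp},$$

which is $a>a_q(p)$.

**Instability.** Let $a>(1+\eta)a_q$. Choose $\tau=V/\sqrt2$ and the optimal $\Omega$, given by $(1+\Omega^2)^2=G/(\nu\lambda^2)$. Then $k\to0$ and $\lambda=O(k)$. The matrix divided by $k$ is within $o(1)$ of a normal matrix with eigenvalues $\pm ic_0$ and $-\lambda/k$. A nearly transverse sound mode therefore exists, and Eq. (S11) gives $\operatorname{Re}\sigma>0$.

**Stability.** Let $a<(1-\eta)a_q$, so that $Y^2\lambda=O(\lambda^2+\lambda_\perp)$. Suppose that a mode with $\mathbf k\ne0$ has $\operatorname{Re}\sigma\ge0$. Equation (S10) implies

$$
\tfrac d2k^2+\lambda_\perp|j|^2+\lambda|w|^2\le2Y\,|k_y\operatorname{Im}(\bar jw)|.\tag{S12}
$$

We show that, up to the symmetries $\mathbf k\to-\mathbf k$ and $k_y\to-k_y$, the mode is nearly transverse sound. This contradicts Eq. (S11).

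1. *Let $k/\lambda$ be bounded.* Equation (S12) gives $|w|\le2Y|k_y||j|/\lambda\to0$. Its right-hand side is then at most
$$4Y^2k_y^2|j|^2/\lambda=O\big((1+\lambda_\perp/\lambda^2)\,k_y^2|j|^2\big).$$
This would be negligible compared with the left-hand side if $k_y=o(k)$, or if $k=O(\lambda_\perp)$. So $|k_y|/k$ stays away from zero and $\lambda_\perp=o(k)$. The first two lines of Eq. (S9) now give $s=\mp i\omega_y+o(k)$ and $|U|^2,|j|^2\to1/2$. The third line gives $\omega_x=o(k)$, as required.

2. *Let $k/\lambda\to\infty$.* The matrix divided by $-ik$ is real up to $O(\lambda/k+k)$, and its limit has simple real eigenvalues. Hence $\operatorname{Re}s=O(\lambda+k^2)$ and $\operatorname{Im}(\bar jw)=O(\lambda/k+k)$. Equation (S12) forces $w\to0$. For a sound mode this means $\tau\to0$, as required.

   For the shear mode it means $k_y=o(k)$ and $|j|\to1$, with $s=o(k)$. Solving the first and third lines of Eq. (S9) for $w$ gives
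$$\frac wj=-\frac{k_y}{k_x}(1+o(1))+o(k),\qquad\operatorname{Im}\frac wj=O\Big(\frac{|k_y|(\lambda+k^2)}{k^2}\Big)+o(k).$$
   The right-hand side of Eq. (S12) is then $o(\lambda|w|^2+k^2)$, which is impossible.

This completes the proof of (B).

## IV. Unstable mode of a periodic band

Near a heteroclinic cycle of saddles, Lin's method [16] gives a piecewise orbit for any sufficiently long passage times near the two saddles. Its two jumps equal the splitting distances of the connections up to exponentially small terms, and they depend smoothly on the parameters. By Sec. II, both jumps can be removed by adjusting $(\hat c,\hat\mu)$.

For large $\ell$ and small $a$ we thus obtain a band

$$f=1+aA(X)(\sqrt2+2\cos\theta)+O(a^2)$$

of period $\ell$ in $X$. As $\ell\to\infty$, $A$ approaches $A_l$ on a fraction $\phi$ of the period and $0$ on the rest.

Fix $\ell$, and set $\mathbf K=(2\pi/\ell)(1,\sqrt{55}/3)$, for which $C=3/8$. Consider perturbations with transverse wavenumber $aK_y$. In the moving frame, the linearized operator is $\mathcal L_0+\mathcal P$, where

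$$\mathcal L_0=d\nabla^2+c\,\partial_x-\mathbf e\cdot\nabla-(1-\Pi).$$

By Eqs. (S2) and (S3), $\mathcal P=O(a)$ and $\Pi\mathcal P\Pi=O(a^2)$.

For small $k$, the slow eigenvalues of $\mathcal L_0$ are $ick_x+O(k^2)$ and $i(ck_x\pm c_0k)+O(k^2)$. Forward sound at $\mathbf k=a\mathbf K$ has $\sigma_0=-\frac53\,iac_0(2\pi/\ell)$ to leading order. All other eigenvalues lie at a distance of at least a constant times $a$ from it, for the following reasons:

- Shear modes give integer multiples of $iac_0(2\pi/\ell)$.
- Backward sound has a positive imaginary part.
- For forward sound, $k_x-k$ is strictly increasing in $k_x$.
- Modes with $k^2\gg a$ have real part at most $-dk^2$.

Take a small circle around $\sigma_0$ with radius proportional to $a$. On it, the slow modes contribute $O(1/(a+k^2))$ to the resolvent of $\mathcal L_0$, and their components outside the range of $\Pi$ are $O(k)$. With $\Lambda=a^{-1/2}\Pi+(1-\Pi)$, this resolvent therefore has the form $\Lambda\,O(1)\,\Lambda$. Since $\Lambda\mathcal P\Lambda=O(\sqrt a)$, the Neumann series converges.

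Thus $\mathcal L_0+\mathcal P$ has exactly one eigenvalue $\sigma$ inside the circle, with a bounded spectral projector. An approximate eigenvector with residual $O(a^3)$ then determines $\sigma$ up to $O(a^3)$.

We construct one by expanding in $a$ around the sound mode. The solvability condition at order $a^2$ is the projection on that mode, averaged over a period. The advective terms of the form $A\nabla j$ and the term $\hat c\,\partial_X$ contribute imaginary numbers. The terms $A'j$ average to zero. What remains is the viscous damping and the linearization of $(\mu+au-\kappa\mathbf m^2)\mathbf m$:

$$
\frac{\operatorname{Re}\sigma}{a^2}=\frac1{2\ell}\int_0^\ell\big[\hat\mu+\sqrt2A-\kappa A^2+\sqrt2CA-2\kappa C^2A^2\big]dX-\Big(d+\frac18\Big)K^2+O(a).\tag{S13}
$$

For $\kappa=1/2$ and $C=3/8$, Eq. (S7) shows that the integrand is $1/2$ in the liquid and $-8/9$ in the gas. As $\ell\to\infty$, the right-hand side tends to $\phi/4-4(1-\phi)/9$. This is Eq. (9), and (D) follows.

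## V. Flips to neighboring directions

In the lattice model of Ref. [5], $q$ is finite and spins flip only to $\theta\pm2\pi/q$. The flipping spin also contributes to its own local field. With $b=\beta/2$, this multiplies the exponential in Eq. (1) by

$$\exp\{-b[1-\cos(\theta-\theta')]/(N+1)\}.$$

The hydrodynamic limit is again Eq. (2), with $M$ the mean site occupation and with these rates.

The extra factor is symmetric in $\theta$ and $\theta'$ and equals $1+O(1/M)$. After a rescaling of time, Eq. (S3) is therefore unchanged. Detailed balance at $1/M=0$ gives the same stationary states, and hence the same Eqs. (4) and (S4). The reference linearization is still symmetric, zero on the range of $\Pi$ and negative on its complement.

Only the viscous and advective coefficients change, and the viscous terms remain dissipative. Their values do not enter Eqs. (S7), (6) and (9), or Sec. III B. Consequently (A) and (D) hold unchanged, and the coexisting liquid is stable for $q=4$ and unstable for every $q\ge5$.

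Finally, consider an interface that joins a stable gas to the liquid at a speed bounded away from zero. Equation (8) gives $p=O(1/M_*)$, so $V$ stays away from zero. For $q\ge5$, that liquid is unstable by Eq. (6).
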